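\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Op}{\mathrm{O}^+}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Van Geemen--Sarti coefficients as modular forms]{Van Geemen--Sarti Coefficients as Orthogonal Modular Forms: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
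\begin{abstract}
Clingher, Malmendier and Williams showed that, for K3 surfaces with automorphism group $(\Z/2\Z)^2$ and Picard rank between 13 and 18, the coefficients of a van Geemen--Sarti equation generate the associated ring of orthogonal modular forms. We give a short proof that treats the seven families together. The space of equations and the space of periods turn out to be normalizations of the same subvariety in the moduli space of elliptic K3 surfaces with a two-form. The proof uses no Jacobi forms, automorphic lifts or machine computation, and it does not assume the structure of the rings.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $\X$ be a complex K3 surface polarized by a primitive sublattice $S$ of the K3 lattice $\Lambda_{K3}$, of signature $(1,\rho_S-1)$, and put $L=S^\perp$. After a choice of marking, the class of a nonzero holomorphic two-form on $\X$ lies in the cone
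\[
 \A(L)=\big\{z\in L\otimes\C \colon \ \langle z,z\rangle=0,\ \langle z,\overline z\rangle>0\big\}^+ ,
\]
where $+$ selects one of the two connected components. Let $\Op(L)$ be the group of isometries of $L$ that preserve this component. The quotient
\[
 \F(L)=\Op(L)\backslash\A(L)
\]
is a connected normal complex space of dimension $\rank L-1$. Every $z\in\A(L)$ is the period of a K3 surface with a two-form $(\X_z,\omega_z)$, unique up to isomorphism. We call $z$ \textbf{general} if $z^\perp\cap L=0$, that is, if $\mathrm{NS}(\X_z)=S$. General points are dense.

A \textbf{modular form} of weight $k$ is an $\Op(L)$-invariant holomorphic function $F$ on $\A(L)$ that satisfies $F(\lambda z)=\lambda^{-k}F(z)$ and is holomorphic at the cusps. By Koecher's principle the last condition is automatic when $\rank L\ge5$. These functions form a graded ring $M_*(\Op(L))$.

If the surfaces $(\X_z,\omega_z)$ have a canonical equation, its coefficients are functions of $z$, and one may ask whether they generate this ring. We consider the question for the seven lattices studied by Clingher, Malmendier and Williams \cite{CMW}. They are the lattices of rank $13\le\rho_S\le18$ whose general surface has automorphism group $(\Z/2\Z)^2$, and they are listed in Table~\ref{tab}. Here $H$ is the hyperbolic plane and
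\[
 L_n=H^{\oplus2}\oplus A_1(-1)^{\oplus n},\qquad L_*=H\oplus H(2)\oplus D_4(-1).
\]

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|c|l}
$\rho_S$ & $S$ & $L$ & $(m,n)$ & weights\\
\hline
18 & $H\oplus E_8(-1)^{\oplus2}$ & $L_0$ & $(3,0)$ & 4, 6, 12\\
17 & $H\oplus E_8(-1)\oplus E_7(-1)$ & $L_1$ & $(3,1)$ & 4, 6, 10, 12\\
16 & $H\oplus E_8(-1)\oplus D_6(-1)$ & $L_2$ & $(3,2)$ & 4, 6, 8, 10, 12\\
15 & $H\oplus E_8(-1)\oplus D_4(-1)\oplus A_1(-1)$ & $L_3$ & $(3,3)$ & 4, 6, 6, 8, 10, 12\\
14 & $H\oplus E_8(-1)\oplus A_1(-1)^{\oplus4}$ & $L_4$ & $(3,4)$ & 4, 4, 6, 6, 8, 10, 12\\
14 & $H\oplus D_8(-1)\oplus D_4(-1)$ & $L_*$ & $(2,5)$ & 2, 6, 8, 10, 12, 16, 20\\
13 & $H\oplus E_7(-1)\oplus A_1(-1)^{\oplus4}$ & $L_5$ & $(3,5)$ & 2, 4, 4, 6, 6, 8, 10, 12
\end{tabular}
\medskip
\caption{The seven families. In each row, $\dim\F(L)=m+n$.}
\label{tab}
\end{table}

\subsection{Statement of results}
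The equations in question are the van Geemen--Sarti forms \cite{vGS}
\begin{equation}\label{eq:vgs}
 y^2=x^3+A(t)\,x^2+B(t)\,x,\qquad \omega=\frac{dt\wedge dx}{y},
\end{equation}
with $\deg A\le m$ and $\deg B\le n$. We say that $(A,B)$ is in \textbf{normal form} if
\begin{align}
 A&=t^3+a_4t+a_6, & B&=b_{12-2n}t^n+\dots+b_{10}t+b_{12} && (L=L_n),\label{eq:nf1}\\
 A&=2(c_2t^2+c_6t+c_{10}), & B&=t^5+d_8t^3+d_{12}t^2+d_{16}t+d_{20} && (L=L_*).\label{eq:nf2}
\end{align}

\begin{prop}\label{prop:unique}
Let $L$ be as in Table~\ref{tab} and let $z\in\A(L)$ be general. There is exactly one pair $(A,B)$ in normal form for which the minimal resolution of \eqref{eq:vgs} is isomorphic to $(\X_z,\omega_z)$.
\end{prop}

The coefficients are therefore functions on a dense subset of $\A(L)$. The following two statements are Theorems 1.2 and 1.3 of \cite{CMW}.

\begin{thm}\label{thm:main1}
Suppose that $\rho_S\ge14$. Each coefficient in \eqref{eq:nf1} or \eqref{eq:nf2} extends to a modular form for $\Op(L)$ whose weight is its subscript. These forms freely generate $M_*(\Op(L))$.
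\end{thm}

In rank 13, let $h_1,h_2$ be the standard basis of the second summand $H$ of $L_5$, let $\alpha_1,\dots,\alpha_5$ generate the summands $A_1(-1)$, and put
\begin{equation}\label{eq:r}
 r=h_1+h_2+\tfrac12(\alpha_1+\dots+\alpha_5),\qquad \langle r,r\rangle=-\tfrac12 .
\end{equation}
The Heegner divisor $C'\subset\A(L_5)$ is the union of the $\Op(L_5)$-translates of $r^\perp$. Let $M^!_*(\Op(L_5))$ be the ring of meromorphic modular forms with no poles outside $C'$.

\begin{thm}\label{thm:main2}
Suppose that $\rho_S=13$. Each coefficient in \eqref{eq:nf1} extends to a meromorphic modular form for the full group $\Op(L_5)$, holomorphic outside $C'$, whose weight is its subscript. These forms freely generate $M^!_*(\Op(L_5))$.
\end{thm}

The proof rests on one diagram,
\[
 \E_{m,n}\ \xrightarrow{\ \pi\ }\ \F(\Lambda)\ \xleftarrow{\ j\ }\ \F(L).
\]
Here $\E_{m,n}$ is the manifold of equations \eqref{eq:vgs} up to affine changes of $t$, and $\F(\Lambda)$ is the moduli space of all Jacobian elliptic K3 surfaces with a two-form. Both maps are finite, and a general $S$-polarized surface has exactly one preimage on each side. The two outer spaces are therefore normalizations of the same variety, so they are isomorphic. Hartogs' theorem then identifies modular forms with polynomials in the coefficients; in rank 18 a count of elliptic modular forms takes its place. Only the general member of each family has to be examined.

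\subsection{Previous work}
The cases of rank 18, 17 and 16 go back to \cite{CD07}, to \cite{Kumar,CD12} and to \cite{CMS}, respectively. The structure of the seven rings is known from work of Woitalla \cite{Woi} and of Wang and Williams \cite{WW1,WW2,WW3}, based on Jacobi forms. The proof in \cite{CMW} starts from these structure theorems and from a classification of the elliptic fibrations. It then determines the coefficients one rank at a time, using Gritsenko lifts, Borcherds products and restrictions to paramodular groups. The sequels \cite{CMW2,CMW3} treat other lattices. In \cite{CMW3}, generation is deduced by comparing Hilbert series, which again requires knowing the ring. We use none of these results, and the structure theorems for the seven rings follow from our argument. The computation in \cite{CMW} also yields tables that express the coefficients through particular lifts. Those tables are not part of the two theorems, and we do not rederive them.

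The idea of reading off a ring of modular forms from the Torelli theorem and a normal form is not new. It is the method of Vinberg \cite{Vin}, and it was applied to Weierstrass equations by Hashimoto and Ueda \cite{HU} and by Nagano and Ueda \cite{NU1,NU2}. These papers are the closest to the present one; in particular, \cite{NU1} treats $L_2$ by way of a different fibration. For forms with poles, see Looijenga \cite{Loo}, as well as \cite{Nag,MN}. That approach calls for matching equations with periods at special points too, at least along every divisor, and the normalization argument lets us skip this step. Modular varieties appear as normalizations of Noether--Lefschetz loci elsewhere, for instance in \cite{Has}. The normal forms, their rescalings and the use of two normal forms in rank 13 come from \cite[Section 2]{CMW}; we prove what we need about them.

\section{Geometric aspects: lattices and elliptic fibrations}

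\subsection{Preliminaries}
Write $\Lambda_{K3}=H\oplus\Lambda$, where $\Lambda$ is the even unimodular lattice of signature $(2,18)$. We identify a binary form of degree $d$ with a polynomial $P(t)$ of degree at most $d$, so that $\ord_\infty P=d-\deg P$.

Let $\mathcal W\subset\C^{22}$ be the open set of pairs $(f,g)$ of binary forms of degrees $8$ and $12$ such that $\Delta=4f^3+27g^2$ is not identically zero and no point of $\PP^1$ has both $\ord f\ge4$ and $\ord g\ge6$. These are the pairs for which the minimal resolution of the Weierstrass model $y^2=x^3+fx+g$ is a K3 surface. The classes of fiber and section have orthogonal complement $\Lambda$, so the class of $dt\wedge dx/y$ defines a map
\[
 \per\colon\mathcal W\longrightarrow\F(\Lambda).
\]
We use the Torelli theorem and the surjectivity of the period map in the following standard form; see \cite[Section 3]{Dol} and \cite[Sections 1 and 2]{NU2}.

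\begin{thm}\label{thm:torelli}
The map $\per$ is holomorphic and surjective, and its fibers are the orbits of $\SL_2(\C)$.
\end{thm}

Indeed, those two theorems say that $\F(\Lambda)$ classifies Jacobian elliptic K3 surfaces with a nonzero two-form. Every isomorphism of Weierstrass models is induced by a matrix in $\mathrm{GL}_2(\C)$, since scalar matrices account for the rescalings of $(x,y)$, and it multiplies the two-form by the determinant.

The fibers of $\per$ thus have dimension $3=\dim\mathcal W-\dim\F(\Lambda)$, and the target is normal. By Remmert's open mapping theorem \cite[Chapter 3]{Fis}, $\per$ is an open map.

The \textbf{frame} of the fibration with period $z\in\A(\Lambda)$ is the negative definite lattice $K=z^\perp\cap\Lambda$. Its roots are its vectors of square $-2$, and they span a sublattice $K^{\mathrm{root}}$. We recall from \cite{Mir,SS} that the Mordell--Weil group is $K/K^{\mathrm{root}}$. The singular points of the Weierstrass model lie in distinct fibers, and their types are the irreducible components of the root system of $K$. A point of type $D$ or $E$ lies on a cuspidal fiber, and for type $E_7$ one has $\ord\Delta=9$.

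\subsection{The lattices}
An even lattice of signature $(2,s)$ with $s\le7$ has only one primitive embedding in $\Lambda_{K3}$ up to isometry \cite[Theorem 1.14.4]{Nik}. We may therefore choose a convenient embedding of $L$. Take
\[
 \Lambda=H\oplus H\oplus D_{16}^+(-1).
\]
With $\langle e_i,e_j\rangle=-\delta_{ij}$, the last summand is generated by $D_{16}(-1)$, the integral combinations of $e_1,\dots,e_{16}$ with even coordinate sum, and by $w=\frac12(e_1+\dots+e_{16})$. Put
\[
 \alpha_i=e_{2i-1}-e_{2i},\qquad \beta_i=e_{2i-1}+e_{2i}\qquad(1\le i\le5).
\]
Then $H\oplus H$ and $\alpha_1,\dots,\alpha_n$ span a primitive copy of $L_n$.

We realize $L_*$ as $r^\perp\cap L_5$, with $r$ as in \eqref{eq:r}. To see that this is the right lattice, note that it is spanned by the first summand $H$ and the roots $s_0=h_1-h_2$ and $s_i=h_2+\alpha_i$ for $1\le i\le5$. The roots $s_0,\dots,s_3$ span $D_4(-1)$. The two vectors $2s_0+s_1+s_2+s_3+s_i$ with $i=4,5$ are orthogonal to these roots and span $H(2)$. Comparing determinants, we also obtain
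\begin{equation}\label{eq:split}
 L_5=L_*\oplus\Z\cdot2r .
\end{equation}

\begin{lem}\label{lem:lattice}
Let $L$ be as in Table~\ref{tab}, and let $R$ be its orthogonal complement in $\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item The root system of $R$ is $D_{16-2n}+nA_1$ if $L=L_n$, and $E_7+5A_1$ if $L=L_*$. In both cases $R/R^{\mathrm{root}}\cong\Z/2\Z$.
\item Every isometry of $L$ extends to $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $L=L_n$. The vectors of $R$ with integer coordinates form the root lattice $\Z\beta_1\oplus\dots\oplus\Z\beta_n\oplus D_{16-2n}(-1)$. The other vectors form the coset of $w$ and have square at most $-4$.

Let $L=L_*$. Then $R$ contains the complement of $L_5$ and the root
\[
 \varepsilon=r+\tfrac12(e_{11}+\dots+e_{15}-e_{16})\in\Lambda ,
\]
which is orthogonal to the $\beta_i$. Together with $D_6(-1)$ it spans a root lattice of rank $7$ whose determinant has absolute value $4\cdot\frac12=2$. This lattice is $E_7(-1)$. Since $|\det R|=|\det L_*|=16$, the sublattice of type $E_7+5A_1$ has index two in $R$. The projection of $w$ to the span of the $\beta_i$ is $\frac12\sum\beta_i$. Hence $w$ represents the other coset, and every vector in that coset has square at most $-5/2$.

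(b) The vectors $\alpha_i/2$ identify the discriminant group $D(L_n)$ with $\mathbb F_2^n$. A word with $l$ nonzero entries has square $-l/2$ modulo $2$. By \eqref{eq:split}, $D(L_*)\subset D(L_5)$ consists of the words with $l$ even, and it is an orthogonal summand of index two.

The symmetric group $\mathfrak S_n$ acts on $\Lambda$ by permuting the first $n$ pairs $(e_{2i-1},e_{2i})$, and it preserves $L$. It induces every isometry of $D(L)$. Indeed, for $n\le4$ an isometry permutes the words of square $-1/2$; these are the words with $l=1$, and they generate. For $L_*$ and $L_5$ an isometry permutes the five nonzero isotropic words, those with $l=4$; these generate $D(L_*)$, so the permutation again determines the isometry. In each case $\mathfrak S_n$ realizes all such permutations.

After composing with an element of $\mathfrak S_n$, a given isometry of $L$ therefore acts trivially on $D(L)$. It then extends to $\Lambda$ by the identity on $R$.
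\end{proof}

Choose the components so that $\A(L)\subset\A(\Lambda)$. By part (b), the inclusion descends to a holomorphic map
\[
 j\colon\F(L)\longrightarrow\F(\Lambda).
\]

\subsection{Van Geemen--Sarti forms}
Regard $A$ and $B$ as binary forms of degrees $4$ and $8$. Translating $x$ by $A/3$ puts \eqref{eq:vgs} in Weierstrass form, with
\begin{equation}\label{eq:fg}
 f=B-\tfrac13A^2,\qquad (A/3)^3+f\cdot(A/3)+g=0,\qquad \Delta=B^2(4B-A^2).
\end{equation}
In this way the pairs $(A,B)$ over a given $(f,g)\in\mathcal W$ correspond to the sections of order two. Call $(A,B)$ \textbf{admissible} if $(f,g)\in\mathcal W$. By \eqref{eq:fg}, this means that $\Delta\not\equiv0$ and that no point of $\PP^1$ has both $\ord A\ge2$ and $\ord B\ge4$.

The stabilizer $G\subset\SL_2(\C)$ of the point $t=\infty$ acts on pairs through the substitutions
\[
 (A,B)\longmapsto\big(\mu^{-2}A(\mu t+\nu),\ \mu^{-4}B(\mu t+\nu)\big),\qquad\mu\in\C^\times,\ \nu\in\C .
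\]
For $(m,n)$ in Table~\ref{tab}, let $\E_{m,n}$ be the space of $G$-orbits of admissible pairs with $\deg A\le m$ and $\deg B\le n$. All seven spaces are closed subsets of $\E_{3,5}$.

Write $A=p_3t^3+\dots+p_0$ and $B=q_5t^5+\dots+q_0$. Admissibility at $\infty$ says that $(p_3,q_5)\ne(0,0)$, and the substitution multiplies both $p_3$ and $q_5$ by $\mu$. An orbit with $p_3\ne0$ contains exactly one pair of the form \eqref{eq:nf1}, namely
\begin{equation}\label{eq:chart}
 \left(p_3^2\,A\Big(\frac{t-p_2/3}{p_3}\Big),\ \ p_3^4\,B\Big(\frac{t-p_2/3}{p_3}\Big)\right).
\end{equation}
Likewise, an orbit with $q_5\ne0$ contains exactly one pair with $q_5=1$ and $q_4=0$. These two charts make $\E_{3,5}$ a complex manifold. It is Hausdorff because the charts are the preimages of the standard charts of $\PP^1$ under $[p_3:q_5]$. Each $\E_{m,n}$ is a connected closed submanifold of dimension $m+n$, and $\per$ induces a holomorphic map
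\[
 \pi\colon\E_{3,5}\longrightarrow\F(\Lambda).
\]

Let $\mathcal V\cong\C^{m+n}$ be the space of pairs in the normal form belonging to $L$, and let $\mathcal U\subset\mathcal V$ be the open subset of admissible pairs. The description of the charts gives
\begin{equation}\label{eq:U}
 \mathcal U=\E_{m,n}\quad\text{if }\rho_S\ge14,\qquad\qquad \mathcal U=\E_{3,5}\setminus\E_{2,5}\quad\text{if }\rho_S=13 .
\end{equation}

\section{Inversion of the period map}

\begin{lem}\label{lem:general}
Let $z\in\A(L)$ be general.
\begin{enumerate}[label=(\alph*)]
\item If $z'\in\A(L)$ and $(\X_{z'},\omega_{z'})\cong(\X_z,\omega_z)$, then $[z']=[z]$ in $\F(L)$. In particular, $j[z]$ has exactly one preimage under $j$.
\item The point $j[z]$ has exactly one preimage under $\pi$, and this preimage lies in $\E_{m,n}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The isomorphism gives an isometry $\gamma$ of $\Lambda_{K3}$ with $\gamma z=z'$. As $z$ is general, $L$ is the smallest primitive sublattice whose complex span contains $z$. Hence $\gamma L=L$, and $\gamma|_L\in\Op(L)$.

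(b) The fibration with period $z$ has frame $R$. By Lemma~\ref{lem:lattice}(a) it has exactly one section of order two. So it is given by a pair $(A,B)$, unique up to $\SL_2(\C)$. By the same lemma, the singular points of the Weierstrass model are $n$ nodes and one point $Q$ of type $D_{16-2n}$ or $E_7$.

Over a zero $t_0$ of $B$, the point $x=y=0$ is singular, with tangent cone
\[
 y^2=A(t_0)\,x^2+B'(t_0)\,x\,(t-t_0).
\]
It is a node exactly when the zero is simple. A pair with $\deg B\le5$ has a multiple zero at $\infty$, so $Q$ must lie over $\infty$. This condition determines the pair up to $G$, which proves uniqueness.

Conversely, move $Q$ to the fiber over $\infty$. The finite zeros of $B$ then lie under nodes, so they are simple and there are at most $n$ of them. Thus $\deg B\le n$. In particular $B$ vanishes at $\infty$. Since the fiber there is cuspidal, $A$ vanishes at $\infty$ too, and $\deg A\le3$. Finally, if $Q$ has type $E_7$, then $\deg\Delta=24-9$ is odd. This forces $\deg A\le2$, because $\deg A=3$ would give $\deg\Delta=2\deg B+6$.
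\end{proof}

\begin{lem}\label{lem:finite}
The maps $j$ and $\pi$ are finite, that is, proper with finite fibers.
\end{lem}
\begin{proof}
Let $z_i\in\A(L)$ be a sequence such that $j[z_i]$ converges. Choose $\gamma_i\in\Op(\Lambda)$ with $\gamma_iz_i\to z\in\A(\Lambda)$. The roots of $\gamma_iR$ are orthogonal to $\gamma_iz_i$, and the hyperplanes orthogonal to roots of $\Lambda$ are locally finite in $\A(\Lambda)$. So only finitely many roots occur as $i$ varies. The roots of $\gamma_iR$ determine $\gamma_iL$, so after passing to a subsequence we have $\gamma_iL=\gamma_1L$ for all $i$. Then $\gamma_1^{-1}\gamma_i$ restricts to an element of $\Op(L)$, and
\[
 [z_i]=[\gamma_1^{-1}\gamma_iz_i]\longrightarrow[\gamma_1^{-1}z]\quad\text{in }\F(L).
\]
Hence $j$ is proper. If the $[z_i]$ lie in one fiber, we can take $\gamma_iz_i=z$, and the subsequence is constant. Hence the fibers are finite.

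Next let $(A_i,B_i)$ represent points of $\E_{3,5}$ whose images under $\pi$ converge, and let $(f_i,g_i)$ be the corresponding Weierstrass pairs. Since $\per$ is open and surjective, there are $\sigma_i\in\SL_2(\C)$ such that $\sigma_i\cdot(f_i,g_i)$ converges in $\mathcal W$. We have $\SL_2(\C)=\mathrm{SU}(2)\cdot G$, and $\mathrm{SU}(2)$ is compact. After changing the representatives by $G$ and passing to a subsequence, we may thus assume that $(f_i,g_i)$ itself converges in $\mathcal W$. The monic cubic equation in \eqref{eq:fg} bounds $A_i$ on the unit disc, and $B_i=f_i+A_i^2/3$ is then bounded as well. So a subsequence of $(A_i,B_i)$ converges. The limit is admissible and satisfies the same degree bounds. Hence $\pi$ is proper. A point in a given fiber of $\pi$ is determined by a section of order two and by the zero of $B$ that is placed at $\infty$. Hence the fibers are finite.
\end{proof}

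We recall the basic facts on finite holomorphic maps \cite[Chapters 3 and 7--9]{GR}. The image $Z$ of a connected normal space $Y$ under a finite map is an irreducible closed analytic set of dimension $\dim Y$. Over a dense open subset of $Z$, the map is an unramified covering of constant degree. If this degree is one, then $Y\to Z$ is a normalization of $Z$. Any two normalizations are isomorphic over $Z$.

\begin{thm}\label{thm:iso}
For each $L$ in Table~\ref{tab} there is a biholomorphic map $\Phi_L\colon\F(L)\to\E_{m,n}$ with $\pi\circ\Phi_L=j$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:finite}, the sets $Z=j(\F(L))$ and $Z'=\pi(\E_{m,n})$ are irreducible closed analytic subsets of $\F(\Lambda)$, both of dimension $m+n$. The points $j[z]$ with $z$ general are dense in $Z$, and they lie in $Z'$ by Lemma~\ref{lem:general}(b). Therefore $Z=Z'$. By Lemma~\ref{lem:general}, each of these points has exactly one preimage in $\F(L)$ and exactly one in $\E_{m,n}$. So both maps have degree one, and both are normalizations of $Z$.
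\end{proof}

The maps for different lattices are compatible. If $L'\subset L$ are two of our seven sublattices of $\Lambda$, then
\begin{equation}\label{eq:res}
 \Phi_L[z]=\Phi_{L'}[z]\qquad\text{for all }z\in\A(L').
\end{equation}
Indeed, both sides are points of $\E_{3,5}$ with the same image under $\pi$. They agree by Lemma~\ref{lem:general}(b) when $z$ is general for $L'$, and hence everywhere by continuity.

\section{The algebras of modular forms}

Put $\A^\circ=\A(L)$ if $\rho_S\ge14$, and $\A^\circ=\A(L_5)\setminus C'$ if $\rho_S=13$. Give each coordinate of $\mathcal V$ its subscript as weight.

\begin{lem}\label{lem:weights}
The map $\Phi_L$ restricts to an isomorphism $\Op(L)\backslash\A^\circ\cong\mathcal U$. Replacing $z$ by $\lambda z$ multiplies each coordinate of weight $k$ by $\lambda^{-k}$.
\end{lem}
\begin{proof}
For $\rho_S\ge14$ the first claim is Theorem~\ref{thm:iso} together with \eqref{eq:U}. In rank 13, the image of $C'$ in $\F(L_5)$ is the image of $\A(L_*)$. By \eqref{eq:res} and Theorem~\ref{thm:iso} for $L_*$, the bijection $\Phi_{L_5}$ carries it onto $\E_{2,5}$. So the claim again follows from \eqref{eq:U}.

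For the second claim, substitute $(t,x,y)=(\lambda^2t',\lambda^6x',\lambda^9y')$ in the case \eqref{eq:nf1}, and $(t,x,y)=(\lambda^4t',\lambda^{10}x',\lambda^{15}y')$ in the case \eqref{eq:nf2}. The new equation is in normal form, its coefficients of weight $k$ are multiplied by $\lambda^{-k}$, and its two-form is $dt'\wedge dx'/y'=\lambda\omega$. For general $z$ it must therefore be $\Phi_L[\lambda z]$, by Lemma~\ref{lem:general}(b). The claim follows for all $z$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
A general $z$ lies in $\A^\circ$, so $\Phi_L[z]\in\mathcal U$ is a pair of the required kind. Any such pair is admissible, hence equal to $\Phi_L[z']$ for some $z'$. Lemma~\ref{lem:general}(a) gives $[z']=[z]$.
\end{proof}

By Lemma~\ref{lem:weights}, the coefficients extend to invariant holomorphic functions on $\A^\circ$ of the stated weights. They are algebraically independent, being coordinates on the open set $\mathcal U$.

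\begin{lem}\label{lem:hartogs}
Suppose that $\rho_S\le17$. Every $\Op(L)$-invariant holomorphic function $F$ on $\A^\circ$ with $F(\lambda z)=\lambda^{-k}F(z)$ is a polynomial of weight $k$ in the coefficients.
\end{lem}
\begin{proof}
A pair in $\mathcal V$ has $(p_3,q_5)\neq(0,0)$, and $A^2\ne4B$ for reasons of degree. If it is not admissible, then either $B=0$, or $B\neq0$ has a finite root of multiplicity at least four. The first condition has codimension $n+1\ge2$ in the case \eqref{eq:nf1}, and it is impossible in the case \eqref{eq:nf2}. The second has codimension at least three.

By Lemma~\ref{lem:weights}, $F$ is a holomorphic function on $\mathcal U$. By Hartogs' theorem it extends to $\mathcal V$. By homogeneity its Taylor series at the origin contains only monomials of weight $k$. There are finitely many of these, since all weights are positive.
\end{proof}

\subsection{Ranks 17 to 14}
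Here $\A^\circ=\A(L)$, and Koecher's principle applies. So the coefficients are modular forms, and they generate $M_*(\Op(L))$ by Lemma~\ref{lem:hartogs}. This proves Theorem~\ref{thm:main1} for $L_1,\dots,L_4$ and $L_*$.

\subsection{Rank 13}
The chart $q_5=1$, $q_4=0$ of $\E_{3,5}$ contains $\E_{2,5}$ as the hypersurface $p_3=0$. Formula \eqref{eq:chart} shows that in this chart the $a_k$ and $b_k$ are polynomials in the coordinates and in $1/p_3$. They are therefore meromorphic on $\E_{3,5}\cong\F(L_5)$, and so they belong to $M^!_*(\Op(L_5))$. They generate this ring by Lemma~\ref{lem:hartogs}. This proves Theorem~\ref{thm:main2}. \qed

\begin{rem}
The first entry of \eqref{eq:chart} involves no negative power of $p_3$. Thus $a_4$ and $a_6$ are holomorphic along $C'$, a fact found by computation in \cite[Section 5.6]{CMW}.
\end{rem}

\subsection{The remaining polarization}
Let $L=L_0$, viewed as the lattice of integral $2\times2$ matrices with $\langle v,v\rangle=-2\det v$. The cone $\A(L_0)$ consists of the nonzero multiples of the matrices $(\tau_1,1)^T(\tau_2,1)$, with $\tau_1,\tau_2$ in the upper half-plane. The group $\Op(L_0)$ contains transposition and left and right multiplication by $\SL_2(\Z)$. Writing $N_k$ for the space of elliptic modular forms of weight $k$ and level one, we obtain
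\[
 M_k(\Op(L_0))\subset\operatorname{Sym}^2N_k .
\]

By \eqref{eq:res}, the functions $a_4,a_6,b_{12}$ are restrictions of modular forms for $L_1$. So they are holomorphic at the cusps and lie in $M_*(\Op(L_0))$. Put $d=\dim N_k$. Since $N_*$ is freely generated in weights $4$ and $6$, the number of monomials of weight $k$ in $a_4,a_6,b_{12}$ is
\[
 \sum_{i\ge0}\dim N_{k-12i}=d+(d-1)+\dots+1=\dim\operatorname{Sym}^2N_k .
\]
These monomials are linearly independent, so they span $M_k(\Op(L_0))$. This completes the proof of Theorem~\ref{thm:main1}. \qed

\end{document}
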